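\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mb}{\mathbb{B}}
\newcommand{\mpp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Griffiths positivity and multiple $L^p$-extension]{Griffiths positivity and the multiple $L^p$-extension property of singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

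\begin{abstract}
We prove the converse of a theorem of Deng, Wang, Zhang and Zhou: a nondegenerate singular Finsler metric on a holomorphic vector bundle of rank $r$ is positively curved in the sense of Griffiths if and only if it locally has the multiple $L^p$-extension property for some $p>0$. Every $p<2/(1+(r-1)\nu)$ is admissible, where $\nu$ bounds the Lelong numbers of the determinant. Examples show that this range is sharp for $\nu=0$, and sharp up to the coefficient of $\nu$ in general. We also show that Griffiths positivity implies neither the multiple $L^2$-extension property nor the optimal $L^2$-extension condition, which answers a problem of Deng, Ning, Wang and Zhou.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The purpose of this paper is to determine to what extent Griffiths positivity of a singular metric is equivalent to an extension property of Ohsawa--Takegoshi type. The property in question was introduced by Deng, Wang, Zhang and Zhou \cite{DWZZ}, and we begin by recalling it. Our conventions on singular Finsler metrics and their tensor powers are those of \cite{DWZZ}; see \S\ref{sec:metrics}.

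\begin{defn}[Multiple $L^p$-extension property]
Let $h$ be a singular Finsler metric on a holomorphic vector bundle $E$ over a bounded domain $D\subset\mc^n$. For $p>0$ and $m\geq1$ put
$$\cC_m(D,p)=\sup_{z\in D,\ a\in E_z,\ |a|=1}\ \inf\Big\{\int_D|f|^p:\ f\in H^0(D,E^{\otimes m}),\ f(z)=a^{\otimes m}\Big\}.$$
We say that $(E,h)$ has the \emph{multiple $L^p$-extension property} on $D$ if all $\cC_m(D,p)$ are finite and $\limsup_m\frac1m\log\cC_m(D,p)\leq0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{DWZZ}}]\label{thm:DWZZ}
Suppose that the norms of local holomorphic sections of $E^*$ are upper semicontinuous. If $(E,h)$ has the multiple $L^p$-extension property for some $p>0$, then $h$ is positively curved in the sense of Griffiths.
\end{thm}

It was suggested in \cite{DWZZ} that the property is stronger than Griffiths positivity, and perhaps close to Nakano positivity. Hosono and Inayama \cite{HI} showed that it does not imply Nakano semipositivity. Deng, Ning, Wang and Zhou \cite{DNWZ} then asked whether Griffiths positivity implies the multiple $L^2$-extension property, and whether it implies the optimal $L^2$-extension condition, which is recalled below.

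The best result on the first question that we know is due to Khare and Pingali \cite{KP}. They prove the property on relatively compact domains for Hermitian metrics with \emph{locally bounded determinant}, and they raise the case of general singular metrics. Their proof uses the Nakano positivity of $S^mE\otimes\det E$. It produces the factor $\det h(z)$ in the estimate, so it gives no uniform bound near the poles of $\det h$.

Our first result is a converse of Theorem \ref{thm:DWZZ} with no restriction on the singularities. We call $h$ \emph{nondegenerate} if the dual metric $h^*$ is a norm on at least one fiber. Singular Hermitian metrics in the usual sense are nondegenerate. For a Finsler metric, $\det h$ denotes the normalized volume of the unit ball of $h^*$.

\begin{thm}\label{thm:main}
Let $h$ be a nondegenerate, positively curved singular Finsler metric on $E=\Omega\times\mc^r$, where $\Omega\subset\mc^n$ is a domain. Let $D\Subset\Omega$ be pseudoconvex, and let $\nu<\infty$ be the supremum over $\overline D$ of the Lelong numbers of $-\frac12\log\det h$. Then $(E,h)$ has the multiple $L^p$-extension property on $D$ whenever
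$$0<p<\frac{2}{1+(r-1)\nu}.$$
If $h$ is Hermitian, the constants grow at most polynomially in $m$.
\end{thm}

\begin{cor}\label{cor:equiv}
Let $h$ be a nondegenerate singular Finsler metric on a holomorphic vector bundle over a domain in $\mc^n$, such that the norms of local holomorphic sections of the dual bundle are upper semicontinuous. Then $h$ is positively curved if and only if every point has a neighborhood on which the multiple $L^p$-extension property holds for some $p>0$.
\end{cor}

In particular, the extension hypothesis in the recent approximation theorem of Liu \cite{Liu} is locally automatic for such positively curved metrics, for small $p$.

One would like to take $p=2$ in Theorem \ref{thm:main}, as one can for line bundles. Our second result shows that this is impossible, even if all Lelong numbers vanish, and that $2/p-1$ has to grow linearly with $\nu$.

\begin{thm}\label{thm:sharp}
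There are positively curved singular Hermitian metrics $h$ of rank three, with continuous dual metrics, of the following two kinds.
\begin{itemize}
\item[(1)] A metric on the unit bidisc such that all Lelong numbers of $-\log\det h$ vanish, and such that for every neighborhood $D$ of $0$ we have $\cC_m(D,2)\geq e^{m^2}$ for all large $m$.
\item[(2)] For any given $\nu>0$ and $p>2/(1+\nu/2)$, a metric on $\mc^3$ such that the Lelong numbers of $-\frac12\log\det h$ are at most $\nu$, and such that the multiple $L^p$-extension property fails on every bounded neighborhood of $0$.
\end{itemize}
\end{thm}

The metric in (1) thus has the property for all $p<2$ on small bidiscs, but not for $p=2$.

We now turn to the second question of \cite{DNWZ}. A \emph{holomorphic cylinder} is a unitary image of the product of a disc and a ball in $\mc\times\mc^{n-1}$. The \emph{optimal $L^p$-extension condition} requires that every unit vector at the center of a cylinder $P\subset D$ extend to a section $f$ on $P$ with $\int_P|f|^p\leq\vol(P)$. Liu and Xu \cite{LX} proved an asymptotic form of this condition, on shrinking cylinders, for smooth Griffiths semipositive metrics. Varolin \cite{Var} showed that Griffiths positivity does not suffice for $L^2$ extension from a hypersurface in a compact manifold. We show that extension from a point already fails, in the smallest possible dimension and rank.

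\begin{thm}\label{thm:smooth}
There is a smooth Griffiths positive Hermitian metric on the trivial bundle of rank two over the unit bidisc $\Delta^2$ such that, for every $p>0$, the optimal $L^p$-extension condition fails and $\cC_m(\Delta^2,p)=\infty$ for all $m\geq1$.
\end{thm}

This also shows that the assumption $D\Subset\Omega$ in Theorem \ref{thm:main} is needed. The same construction gives local examples of rank two, and shows that nondegeneracy is needed as well.

\begin{thm}\label{thm:ranktwo}
\begin{itemize}
\item[(1)] For every $p>0$ there is a positively curved singular Hermitian metric of rank two on $\mc^3$ such that $\cC_m(D,p)=\infty$ for all $m\geq1$ and all bounded neighborhoods $D$ of $0$.
\item[(2)] There is a degenerate positively curved metric on a trivial bundle over $\mc^3$ for which this holds for all $p>0$ at once.
\end{itemize}
\end{thm}

We briefly describe the proofs. For Theorem \ref{thm:main} we apply the Ohsawa--Takegoshi theorem on the total space of $E^*$. Passing to this space, or to its projectivization, is a familiar device (see \cite{Ber09,Var}). The point here is to integrate over the fibers with a \emph{fixed} Euclidean measure. The loss then appears as a weight inside the integral, instead of a factor at the point of extension, and H\"older's inequality removes it.

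Theorem \ref{thm:sharp} rests on the fact that $|s_0|\leq|s_1|+|s_2|$ does not allow one to divide $s_0$ by $s_1,s_2$ with bounds, as in Rao's example \cite{Rao}. Theorems \ref{thm:smooth} and \ref{thm:ranktwo} come from a Griffiths semipositive bundle on $\mpp^2$ that is not semiample.

\begin{rem}
Two questions are not settled here.
\begin{itemize}
\item For $\nu>0$ we do not determine the exact range of $p$. In rank three and dimension at least three, the best coefficient of $\nu$ lies between $1/2$ and $2$.
\item We do not know whether the multiple $L^2$-extension property holds locally for all positively curved singular Hermitian metrics when $n=r=2$.
\end{itemize}
\end{rem}

\section{Singular Finsler metrics and their tensor powers}\label{sec:metrics}
In this section we fix notation and compare several norms. We write $\Delta_\rho$ for the disc of radius $\rho$, $\mb$ for the unit ball of $\mc^r$, and $\cL u$ for the Levi form of a function $u$. Plurisubharmonic is abbreviated to p.s.h. Lelong numbers are normalized so that $\log|z|$ has Lelong number $1$ at $0$.

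\subsection{Positively curved metrics}
A \emph{singular Finsler metric} $h$ on $E$ is given by a function $|\cdot|:E\ra[0,+\infty]$ with $|ca|=|c||a|$. The dual metric is
$$N(z,\xi)=|\xi|_{h^*}=\sup\{|\xi(a)|:\ a\in E_z,\ |a|\leq1\},\qquad \xi\in E^*_z.$$
The metric $h$ is \emph{positively curved} if $\log|u|_{h^*}$ is p.s.h. (possibly $\equiv-\infty$) for every local holomorphic section $u$ of $E^*$. Each $N(z,\cdot)$ is then a finite seminorm.

Our examples are specified by a p.s.h. function $G$ on $E^*$ that is a semidefinite Hermitian form on each fiber. Since $|e^g|^2G(u)=G(e^gu)$ is p.s.h. for all holomorphic $g$ and $u$, the function $\log G(u)$ is p.s.h. Hence $G=N^2$ for a positively curved metric $h$, which we call the metric dual to $G$.

Let $E=\Omega\times\mc^r$ and $B_z=\{\xi:N(z,\xi)<1\}$. Put
$$\det h(z)=\frac{\vol(B_z)}{\vol(\mb)}.$$
This is the usual determinant if $h$ is Hermitian, and it is finite exactly when $N(z,\cdot)$ is a norm. At such points we define
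$$R(z)=\sup_{\xi\in B_z}|\xi|,\qquad \kappa(z)=\frac{R(z)^{2r}}{\det h(z)}\geq1.$$

\begin{lem}\label{lem:basic}
Let $h$ be positively curved and nondegenerate. Then:
\begin{itemize}
\item[(1)] $\log N$ is p.s.h. on $\Omega\times\mc^r$;
\item[(2)] $-\log\det h$ is p.s.h. on $\Omega$ and is not identically $-\infty$;
\item[(3)] on each compact subset of $\Omega$ we have $\kappa\leq C(\det h)^{r-1}$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Over a compact set, $N(z,\xi)\leq\Lambda|\xi|$ for some $\Lambda$. Hence $N(z,\xi)\leq N(z,\xi')+\Lambda|\xi-\xi'|$, and $N$ is jointly upper semicontinuous. A complex line either lies in a fiber, where $N$ is a seminorm, or lies in the graph of an affine section. In both cases $\log N$ is subharmonic on it.

(2) Berndtsson's theorem \cite[Theorem 1.1]{Ber06} says that the logarithm of the fiberwise Bergman kernel of a pseudoconvex domain, taken on the diagonal, is p.s.h. Apply it to $\{N+\ep|\xi|<1\}$ over a ball in $\Omega$. The fibers are balanced, so their kernel at the origin is the inverse of their volume. Letting $\ep\downarrow0$, we obtain $-\log\vol(B_z)$ as a decreasing limit of p.s.h. functions. It is finite somewhere because $h$ is nondegenerate.

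(3) Choose $\xi\in\overline B_z$ with $|\xi|=R(z)$. By convexity, $B_z$ contains the sum of the disc $\Delta_{1/2}\,\xi$ and the ball of radius $1/(2\Lambda)$ in $\xi^\perp$. Thus $R^2\leq C\det h$.
\end{proof}

\subsection{Norms on tensor powers}
An element $f\in E_z^{\otimes m}$ is an $m$-linear form on $E_z^*$. As in \cite{DWZZ}, its norm is
$$|f|=\sup\{|f(\xi_1,\dots,\xi_m)|:\ N(z,\xi_i)\leq1\}.$$
If $f$ is symmetric, we identify it with the polynomial $P(\xi)=f(\xi,\dots,\xi)$ and put $\|P\|=\sup_{B_z}|P|$.

When $h$ is Hermitian one can also use the Hilbert tensor norm $|f|_{\rm H}\geq|f|$, as in \cite{KP}. For symmetric $f$, the number $|f|_{\rm H}^2$ is $\dim S^m\mc^r$ times the mean of $|P|^2$ on the unit sphere of $h^*$. Therefore
\begin{equation}\label{eq:hilbert}
|f|\leq|f|_{\rm H}\leq(m+1)^{(r-1)/2}\|P\|.
\end{equation}
Our extensions are symmetric, and our lower bounds are proved for the smaller norm $|f|$. So all results for Hermitian metrics hold with either norm.

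For general norms we use a result of Dimant, Galicer and Rodr\'iguez \cite{DGR}. We include a proof, because we need uniformity in the norm.

\begin{lem}\label{lem:polar}
There are constants $\Gamma_m\geq1$, depending only on $m$ and $r$, with $\frac1m\log\Gamma_m\ra0$, such that $|f|\leq\Gamma_m\|P\|$ for every norm on $\mc^r$ and every symmetric $m$-linear form $f$.
\end{lem}
\begin{proof}
Let $0<\ep<1$, and let $v_1,\dots,v_k$ be a maximal $\ep$-separated subset of the closed unit ball. Comparing volumes gives $k\leq(3/\ep)^{2r}$. Every point of the ball has the form $\sum_{l\geq0}\ep^lv_{i_l}$, so
$$|f|\leq(1-\ep)^{-m}\max_{|\alpha|=m}|f(v^\alpha)|,$$
where $v^\alpha$ is the list in which $v_i$ occurs $\alpha_i$ times. Cauchy's inequality for $P(\sum t_iv_i)$ on the torus $|t_i|=\alpha_i/m$ gives
$$\frac{m!}{m^m}\prod_i\frac{\alpha_i^{\alpha_i}}{\alpha_i!}\,|f(v^\alpha)|\leq\|P\|.$$
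Since $m!\geq(m/e)^m$ and $j!\leq e(j+1)(j/e)^j$, we get $|f(v^\alpha)|\leq(e(m+1))^k\|P\|$. It remains to take $\Gamma_m=\inf_\ep(1-\ep)^{-m}(e(m+1))^{(3/\ep)^{2r}}$.
\end{proof}

\begin{lem}\label{lem:sup}
If $N(z,\cdot)$ is a norm and $P$ is a homogeneous polynomial of degree $m$, then
$$\|P\|^2\leq e^2(m+1)^{2r}\,\frac{\kappa(z)}{\vol(\mb)}\int_{\mb}\frac{|P(\xi)|^2}{N(z,\xi)^{2m}}.$$
\end{lem}
\begin{proof}
Let $\xi\in B_z$ and $t=1/(m+1)$. The set $(1-t)\xi+tB_z$ lies in $B_z$ and is balanced about $(1-t)\xi$. By the mean value inequality,
$$(1-t)^{2m}|P(\xi)|^2\leq\frac1{t^{2r}\vol(B_z)}\int_{B_z}|P|^2.$$
We have $N<1$ on $B_z\subset R(z)\mb$, and $|P|^2N^{-2m}$ is homogeneous of degree $0$. Hence $\int_{B_z}|P|^2\leq R(z)^{2r}\int_\mb|P|^2N^{-2m}$. Finally, $(1-t)^{-m}\leq e$.
\end{proof}

\section{Extension for positively curved metrics}
In this section we prove Theorem \ref{thm:main}. We use two classical results.

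\begin{thm}[Ohsawa--Takegoshi \cite{OT}]\label{thm:OT}
Let $D\subset\mc^n$ be a bounded pseudoconvex domain, let $\varphi$ be p.s.h. on $D\times\mb$, and let $z_0\in D$. Every $g\in\cO(\mb)$ with $\int_\mb|g|^2e^{-\varphi(z_0,\cdot)}<\infty$ is of the form $F(z_0,\cdot)$, where $F\in\cO(D\times\mb)$ and
$$\int_{D\times\mb}|F|^2e^{-\varphi}\leq C_D\int_\mb|g|^2e^{-\varphi(z_0,\cdot)}.$$
The constant $C_D$ depends only on $n$ and the diameter of $D$.
\end{thm}

\begin{thm}[Skoda \cite{Sk}]\label{thm:Skoda}
If a p.s.h. function $\psi$ has Lelong number less than $1$ at a point, then $e^{-2\psi}$ is integrable near that point.
\end{thm}

The main step is the following weighted estimate. Its right-hand side depends neither on the metric nor on the point.

\begin{prop}\label{prop:weighted}
Let $h$ and $D$ be as in Theorem \ref{thm:main}. For every $z_0\in D$ and every $b\in S^mE_{z_0}$ with $|b|\leq1$, there is $f\in H^0(D,S^mE)$ with $f(z_0)=b$ and
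$$\int_D\frac{|f|^2}{\kappa}\leq e^2C_D(m+1)^{2r}\,\Gamma_m^2.$$
If $h$ is Hermitian, this holds for $|f|_{\rm H}$, with $(m+1)^{r-1}$ in place of $\Gamma_m^2$.
\end{prop}
\begin{proof}
We may assume $b\neq0$. Then $|b(\xi,\dots,\xi)|\leq N(z_0,\xi)^m$, and $N(z_0,\cdot)$ vanishes only on a proper subspace. By Lemma \ref{lem:basic}(1), the weight $\varphi=2m\log N$ is p.s.h. Theorem \ref{thm:OT} extends $b(\xi,\dots,\xi)$ to $F\in\cO(D\times\mb)$ with
$$\int_{D\times\mb}|F|^2N^{-2m}\leq C_D\vol(\mb).$$
Let
$$P(z,\xi)=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}F(z,e^{i\theta}\xi)\,d\theta.$$
The weight is invariant under $\xi\mapsto e^{i\theta}\xi$, so $P$ satisfies the same estimate. Moreover, $P$ is homogeneous of degree $m$ in $\xi$, so it defines a holomorphic section $f$ of $S^mE$ with $f(z_0)=b$.

By Lemma \ref{lem:basic}(2), $N(z,\cdot)$ is a norm for almost every $z$. At these points we apply Lemma \ref{lem:sup}, together with Lemma \ref{lem:polar} or \eqref{eq:hilbert}. We then divide by $\kappa$ and integrate over $D$.
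\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lelong numbers are upper semicontinuous, so $\nu<\infty$. Put $s=p/(2-p)$. The condition on $p$ means that $p<2$ and $(r-1)s\nu<1$. By Lemma \ref{lem:basic}(3) and Theorem \ref{thm:Skoda},
$$\int_D\kappa^s\leq C\int_D(\det h)^{(r-1)s}<\infty.$$
Given a unit vector $a\in E_{z_0}$, let $f$ be the extension of $a^{\otimes m}$ from Proposition \ref{prop:weighted}. H\"older's inequality gives
$$\int_D|f|^p\leq\Big(\int_D\frac{|f|^2}{\kappa}\Big)^{p/2}\Big(\int_D\kappa^s\Big)^{1-p/2}\leq C(m+1)^{rp}\,\Gamma_m^p,$$
with $C$ independent of $z_0$, $a$ and $m$. In the Hermitian case the last bound becomes $C(m+1)^{(3r-1)p/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
One implication is Theorem \ref{thm:DWZZ}. Conversely, let $h$ be positively curved. By Lemma \ref{lem:basic}(2) and connectedness, $h$ is nondegenerate over every ball on which the bundle is trivial. Apply Theorem \ref{thm:main} to a smaller ball.
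\end{proof}

\begin{rem}
If $\kappa$ is bounded on $D$, Proposition \ref{prop:weighted} gives the property for $p=2$. This is the case if $r=1$, or if $\det h$ is locally bounded as in \cite{KP}.

No exponent $p>2$ is admissible in general, even for $n=r=1$. Indeed, let $h=|z|^{-2c}$ on the disc, with $2/p\leq c<1$. Every $L^p$ section vanishes at $0$, and so $|f(z)|_h\leq C|z|^{1-c}\|f\|_{L^p}$ near $0$.
\end{rem}

\section{Sharpness of the range of \texorpdfstring{$p$}{p}}
In this section we prove Theorem \ref{thm:sharp}. Both examples are built by patching two linear forms whose difference is controlled by the rest of the metric.

\subsection{A patching lemma}
Fix smooth functions $\vartheta_\pm:\mr\ra[0,1]$ with $\vartheta_+^2+\vartheta_-^2=1$, such that $\vartheta_+=0$ on $(-\infty,-1]$ and $\vartheta_-=0$ on $[1,\infty)$.

\begin{lem}\label{lem:patch}
There is a constant $A>0$, depending only on $\vartheta_\pm$, with the following property. Let $t$ be pluriharmonic on an open set $X\subset\mc^n$. Let $\ell_\pm$ be holomorphic functions on $X\times\mc^r$ that are linear in $\xi$. Let $Q$ be a smooth p.s.h. function on $X\times\mc^r$ that is a semidefinite Hermitian form in $\xi$. Assume that $|\ell_+-\ell_-|^2\leq2Q$ over $\{|t|\leq1\}$, and put
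\begin{equation}\label{eq:H}
H=\vartheta_+(t)^2|\ell_+|^2+\vartheta_-(t)^2|\ell_-|^2+Q.
\end{equation}
Then $(1+e^t)^AH$ is p.s.h.
\end{lem}
\begin{proof}
For a tangent vector $Y=(v,\eta)$, and for $(\vartheta,\ell)=(\vartheta_\pm,\ell_\pm)$, we have
$$\cL(\vartheta(t)^2|\ell|^2)(Y)=\big|\vartheta\,d\ell(Y)+2\vartheta'\,\partial t(v)\,\ell\big|^2+\big((\vartheta^2)''-4\vartheta'^2\big)|\partial t(v)|^2|\ell|^2.$$
Hence $\cL H\geq0$ over $\{|t|>1\}$.

Over $\{|t|\leq1\}$, one of $\vartheta_\pm^2$ is at least $1/2$. The corresponding $|\ell_\pm|^2$ is at most $2H$, and by the hypothesis the other one is at most $8H$. So there we have $\cL H(Y)\geq-C|\partial t(v)|^2H$, where $C$ depends only on $\vartheta_\pm$.

Since $H$ is Hermitian in $\xi$, any smooth real function $\phi$ on $X$ satisfies
\begin{equation}\label{eq:twist}
\cL(e^\phi H)(v,\eta)=e^\phi\big(\cL H(v,\eta+\partial\phi(v)\xi)+H\,\cL\phi(v)\big).
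\end{equation}
The function $\phi=A\log(1+e^t)$ is p.s.h., and $\cL\phi(v)\geq\frac A6|\partial t(v)|^2$ on $\{|t|\leq1\}$. So $A=6C$ works.
\end{proof}

By \eqref{eq:twist}, we may further multiply by $e^\phi$ with $\phi$ pluriharmonic.

In the rest of this section $r=3$, $\xi=(\xi_0,\xi')=(\xi_0,\xi_1,\xi_2)$, and $\mathbf e=(1,0,0)$. To a holomorphic section $f$ of $E^{\otimes m}$ we attach holomorphic functions $g=(g_0,g_1,g_2)$ by
$$g\cdot\xi=f(\mathbf e,\dots,\mathbf e,\xi).$$
If $h$ is dual to $G$, then
\begin{equation}\label{eq:g}
|g\cdot\xi|^2\leq|f|^2\,G(\mathbf e)^{m-1}G(\xi)
\end{equation}
wherever $G$ is definite. At such a point there is a unit vector $a$ with $\mathbf e(a)=G(\mathbf e)^{1/2}$, which we call the \emph{test vector}. If $f=a^{\otimes m}$ at this point, then $g_0=G(\mathbf e)^{m/2}$ there.

\subsection{Metrics with vanishing Lelong numbers}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
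Let $(z,w)$ be the coordinates on $\Delta^2$. We construct one model for each $m$, and then add the models.

\subsubsection*{Step 1. The models}
For $m\geq2$ put
$$\rho=\frac1m,\qquad\ep=\frac1{10m^2},\qquad\gamma=\frac{1-\ep^2/2}{m}.$$
Let $K>0$ be a large parameter, and put $\sigma=e^{-2\ep K}$. We add a subscript $m$ to these quantities when necessary. On $\{w\neq0\}$ define $t=(\re z)/\ep$ and
$$\ell_+=\xi_0-\sigma e^{-Kz}\xi_1,\qquad\ell_-=\xi_0-\sigma e^{Kz}\xi_2,\qquad q=e^{-Kz}\xi_1-e^{Kz}\xi_2,$$
$$Q=|w|^{2\ep^2}|\xi'|^2+e^{-2K}|w|^{-2\ep}|q|^2.$$
Let $H=H_m$ be given by \eqref{eq:H}.

We check the hypothesis of Lemma \ref{lem:patch}. Note that $\ell_--\ell_+=\sigma q$. If $|w|^\ep\leq e^{-K}$, then $|\sigma q|^2\leq|q|^2\leq Q$. If $|w|^\ep\geq e^{-K}$ and $|\re z|\leq\ep$, then
$$|\sigma q|^2\leq2e^{-2\ep K}|\xi'|^2\leq2|w|^{2\ep^2}|\xi'|^2\leq2Q.$$
So the lemma applies.

We have $|\sigma e^{\mp Kz}|\leq1$ on the support of $\vartheta_\pm(t)$, and $|q|^2\leq2e^{2K}|\xi'|^2$ everywhere. This gives bounds that do not depend on $K$:
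\begin{equation}\label{eq:Hbounds}
\tfrac13|w|^{2\ep^2}|\xi|^2\leq H\leq5|w|^{-2\ep}|\xi|^2.
\end{equation}
The forms $\ell_+$, $\ell_-$ and $q$ all vanish on $S(z)=(\sigma,e^{Kz},e^{-Kz})$. Hence
\begin{equation}\label{eq:Hvalues}
H(\mathbf e)=1,\qquad H(S(z))\leq2e^{2K}|w|^{2\ep^2}.
\end{equation}

\subsubsection*{Step 2. The metric}
Put $\tau_m=e^{-4K_m/\ep_m^2}$ and
$$G=\sum_{m\geq2}G_m,\qquad G_m=\beta_m(1+e^{t_m})^A|w|^{2\gamma_m}H_m.$$
The constants are chosen in the order $\beta_2,K_2,\beta_3,K_3,\dots$. We take $\beta_m>0$ so small that
$$\beta_m(1+e^{1/\ep_m})^A\leq2^{-m}\quad\text{and}\quad\beta_m(1+e^{1/\ep_m})^A\leq2^{-m}\tau_i^2\ \text{ for }2\leq i<m.$$
The choice of $K_m$ is made at the end of Step 3.

Since $\gamma_m>\ep_m$, \eqref{eq:Hbounds} shows that $G_m$ extends continuously by zero to $\{w=0\}$. The extension is p.s.h., and $G_m\leq5\cdot2^{-m}|\xi|^2$. So $G$ is continuous and p.s.h., and $G\leq3|\xi|^2$. Let $h$ be the dual metric.

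For each $m$ we have $G\geq\frac13\beta_m|w|^{2\gamma_m+2\ep_m^2}|\xi|^2$, and the exponents tend to $0$. Therefore all Lelong numbers of $\log\det G=-\log\det h$ vanish.

Now fix $m$. For $i<m$ we have $1/i-1/m\geq5\ep_i$, and hence $\gamma_i-\ep_i\geq\gamma_m+\ep_m^2$. For $i>m$ we have $G_i\leq5\cdot2^{-i}\tau_m^2|\xi|^2$. In both cases
$$G_i\leq5\cdot2^{-i}|w|^{2\gamma_m+2\ep_m^2}|\xi|^2\qquad\text{for }|w|\geq\tau_m.$$
Together with \eqref{eq:Hbounds}, this gives
\begin{equation}\label{eq:compare}
\beta_m|w|^{2\gamma_m}H_m\leq G\leq9|w|^{2\gamma_m}H_m\qquad\text{for }|w|\geq\tau_m.
\end{equation}

\subsubsection*{Step 3. The lower bound}
In this step $m$ is fixed, $C$ and $c$ denote positive constants that depend only on $m$, and $K=K_m$ is large in terms of $m$. Let $f$ be a holomorphic section of $E^{\otimes m}$ on $\Delta_\rho^2$ with $\int|f|^2\leq1$.

By \eqref{eq:g} and the mean value inequality, $|g|\leq C$ on $\overline\Delta{}_{\rho/2}^2$. Since $2m\gamma=2-\ep^2$, the estimates \eqref{eq:g}, \eqref{eq:Hvalues} and \eqref{eq:compare} give
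$$|g\cdot S|^2\leq Ce^{2K}|w|^{2+\ep^2}|f|^2\qquad\text{for }|w|\geq\tau.$$
The function $g\cdot S$ is holomorphic on $\Delta_\rho^2$. For $|z|\leq\rho/2$, apply the mean value inequality on $(z+\Delta_{\rho/2})\times\{\tau<|w|<2\tau\}$. We obtain $|g(z,0)\cdot S(z)|^2\leq Ce^{2K}\tau^{\ep^2}$, that is,
\begin{equation}\label{eq:division}
\big|\sigma g_0(z,0)+e^{Kz}g_1(z,0)+e^{-Kz}g_2(z,0)\big|\leq Ce^{-K}.
\end{equation}

It follows that $|g_1(z,0)|\leq Ce^{-K\max(\re z,0)}$ for $|z|\leq\rho/2$. The mean of $\max(\re z,0)$ on the circle $|z|=\rho/2$ is $\rho/(2\pi)$. Since $\log|g_1(\cdot,0)|$ is subharmonic, $|g_1(0,0)|\leq Ce^{-K\rho/(2\pi)}$. The same bound holds for $g_2$. Using \eqref{eq:division} at $z=0$ and $2\ep\leq\rho/10$, we find
$$|g_0(0,0)|\leq Ce^{2\ep K-K\rho/(2\pi)}\leq Cw_*,\qquad\text{where }w_*=e^{-K\rho/20}.$$
For large $K$ we have $\tau<w_*<\rho/2$, and the Schwarz lemma gives $|g_0(0,w_*)|\leq Cw_*$. By homogeneity, $|g_0(0,w_*)|\leq Cw_*\|f\|_{L^2}$ for every holomorphic $f$ on $\Delta_\rho^2$.

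Suppose that $f(0,w_*)=a^{\otimes m}$, where $a$ is the test vector. Then \eqref{eq:compare} gives $|g_0(0,w_*)|\geq\beta_m^{m/2}w_*^{1-\ep^2/2}$, and so
$$\int_{\Delta_\rho^2}|f|^2\geq c\,\beta_m^m\,e^{\ep^2\rho K/20}.$$
We choose $K_m$ so large that the right-hand side is at least $e^{m^2}$. Every neighborhood of $0$ contains $\Delta_{1/m}^2$ for large $m$, so the proof is complete.
\end{proof}

\subsection{Metrics with positive Lelong numbers}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
We first choose the parameters. Take $\alpha>0$ with $2/p-1<\alpha<\nu/2$. Take an integer $d\geq3$ and an irrational number $\gamma$ such that
$$\gamma>\beta:=\frac{2\alpha}{d-2},\qquad2\alpha+3\gamma<\nu.$$
The fractional parts of the multiples of $\gamma$ are dense in $[0,1]$, and $2/p-\alpha<1$. So there is $m\geq1$ with
\begin{equation}\label{eq:m}
m\gamma+\alpha-2/p\geq L:=\lfloor m\gamma\rfloor.
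\end{equation}
Finally, take $\delta>0$ so small that
\begin{equation}\label{eq:delta}
2\alpha+3\gamma+3\delta\leq\nu,\qquad(L+1)(1-m\delta)>m\gamma.
\end{equation}

Let $(z,w)=(z_1,z_2,w)$ be the coordinates on $\mc^3$, and put $\lambda=2\delta/A$. On $\{z_1z_2w\neq0\}$ define $t=\lambda\log|z_1/z_2|$ and
$$\ell_+=\xi_0-\sigma\frac{z_2^{d-1}}{z_1}\xi_1,\qquad\ell_-=\xi_0-\sigma\frac{z_1^{d-1}}{z_2}\xi_2,\qquad q=z_2^d\xi_1-z_1^d\xi_2,$$
$$Q=|w|^{2\alpha}|\xi'|^2+|w|^{-2\beta}|q|^2.$$
Then $\ell_--\ell_+=\sigma q/(z_1z_2)$. On $\{|t|\leq1\}$ we have $|z_1z_2|\geq c|z|^2$. Since $|q|\leq|z|^d|\xi'|$ and $\beta(1-2/d)=2\alpha/d$, it follows that
$$\frac{|q|}{|z_1z_2|}\leq C\big(|w|^{-\beta}|q|\big)^{1-2/d}\big(|w|^\alpha|\xi'|\big)^{2/d}\leq CQ^{1/2}$$
there. So Lemma \ref{lem:patch} applies for a small constant $\sigma>0$. With $H$ as in \eqref{eq:H}, the function
$$G=(|z_1|^\lambda+|z_2|^\lambda)^A|w|^{2\gamma}H$$
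is therefore p.s.h. over $\{z_1z_2w\neq0\}$.

Near a point where exactly one of $z_1,z_2$ vanishes, only the holomorphic one of $\ell_\pm$ occurs in $H$. Moreover, $\vartheta_\pm(t)\ell_\pm$ stays bounded as $z\ra0$, and $\gamma>\beta$. Thus $G$ extends to a continuous p.s.h. function on $\mc^3\times\mc^3$. Let $h$ be the dual metric.

By convexity, $H\geq|\vartheta_+^2\ell_++\vartheta_-^2\ell_-|^2+|w|^{2\alpha}|\xi'|^2$. The form on the right has determinant $|w|^{4\alpha}$. Hence $\det G\geq c|z|^{6\delta}|w|^{6\gamma+4\alpha}$, and the bound on the Lelong numbers follows from \eqref{eq:delta}.

Now let $f$ be a holomorphic $L^p$ section of $E^{\otimes m}$ on a bounded neighborhood $D$ of $0$. The forms $\ell_\pm$ and $q$ vanish on
$$S(z)=\big(\sigma(z_1z_2)^{d-1},\,z_1^d,\,z_2^d\big).$$
So \eqref{eq:g} gives $|g\cdot S|\leq C|w|^{m\gamma+\alpha}|f|$. Since $f$ is $L^p$, the vanishing order of $g\cdot S$ along $\{w=0\}$ is greater than $m\gamma+\alpha-2/p$. By \eqref{eq:m}, it is at least $L+1$.

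The coefficient of $(z_1z_2)^{d-1}$ in the Taylor expansion of $g\cdot S$ with respect to $z$ is $\sigma g_0(0,w)$. Therefore $g_0(0,w)$ is divisible by $w^{L+1}$. Also $|g_0|\leq C\|f\|_{L^p}$ near $0$, by the mean value inequality. Thus
$$|g_0(z,w)|\leq C\big(|z|+|w|^{L+1}\big)\|f\|_{L^p}$$
on a fixed neighborhood of $0$, with $C$ independent of $f$.

At the point $(s^{L+1},0,s)$, with $s>0$ small, we have $G(\mathbf e)^{m/2}=s^{(L+1)m\delta+m\gamma}$. If $f$ extends the $m$-th power of the test vector at this point, then
$$\|f\|_{L^p}\geq c\,s^{m\gamma-(L+1)(1-m\delta)}.$$
By \eqref{eq:delta} this tends to infinity as $s\ra0$. Hence $\cC_m(D,p)=\infty$.
\end{proof}

\section{A semipositive bundle on the projective plane}
The examples of rank two come from the bundle constructed in this section. It is a kernel bundle of the type studied by Lazarsfeld \cite{Laz}. The use of a non-torsion line bundle on a cubic to prevent semiampleness goes back to Zariski \cite{Zar}, whose example was shown to be semipositive by Koike \cite{Koi}.

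\begin{prop}\label{prop:V}
There are an algebraic vector bundle $V$ of rank two on $\mpp^2$ with a smooth Griffiths semipositive Hermitian metric, a point $o\in\mpp^2$, and a unit vector $\xi_o\in V_o^*$, such that
$$s(o)(\xi_o,\dots,\xi_o)=0\qquad\text{for all }m\geq1\text{ and }s\in H^0(\mpp^2,V^{\otimes m}).$$
\end{prop}
\begin{proof}
We construct the bundle, then a section along a cubic, and then the metric.

\subsubsection*{Step 1. The bundle}
Let $Z\subset\mpp^2$ be a smooth cubic with ideal sheaf $\mathcal I$. Let $M$ be a non-torsion line bundle of degree $0$ on $Z$. Two sections of $M^{-1}\otimes\cO_Z(13)$ without common zeros define a surjection
$$\cO(-10)^{\oplus2}\longrightarrow M^{-1}\otimes\cO_Z(3).$$
Its kernel is locally free of rank two, and we denote it by $V^*$. Dualizing, and using $\cO_Z(Z)=\cO_Z(3)$, we obtain
$$0\longrightarrow W\longrightarrow V\longrightarrow M\longrightarrow0,\qquad W=\cO(10)^{\oplus2}.$$
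The map $V^*\ra W^*$ is an isomorphism off $Z$, and its determinant vanishes simply along $Z$. At a point $x\in Z$ its kernel is the line $M_x^*\subset V_x^*$.

A section of $V^{\otimes m}$ induces a section of $M^m$ on $Z$, and $H^0(Z,M^m)=0$. So any $o\in Z$ and any $\xi_o\in M_o^*$ have the required vanishing property.

\subsubsection*{Step 2. A section to fourth order along $Z$}
The bundle $M$ is unitary flat. It therefore extends to a unitary flat line bundle $F$ on a tubular neighborhood of $Z$. Consider the exact sequence
$$0\ra(W/\mathcal I^4W)\otimes F^{-1}\ra(V/\mathcal I^4W)\otimes F^{-1}\ra\cO_Z\ra0.$$
The first sheaf has a filtration with quotients $(M^{-1}\otimes\cO_Z(10-3j))^{\oplus2}$ for $0\leq j\leq3$. These are sums of line bundles of positive degree on an elliptic curve. So the first sheaf has no $H^1$, and the section $1$ of $\cO_Z$ lifts.

Consequently there are finitely many open sets $U_i$ covering $Z$, and holomorphic sections $\sigma_i$ of $V\otimes F^{-1}$ on $U_i$, that map to $1$ and satisfy $\sigma_i-\sigma_j\in\mathcal I^4V\otimes F^{-1}$.

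\subsubsection*{Step 3. The metric}
Let $G_1$ be the pullback to $V^*$ of the standard negatively curved metric of $W^*$. Choose nonnegative functions $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i=1$ near $Z$. Using the flat metric of $F$, put
$$G_2(\xi)=\sum_i\chi_i|\sigma_i(\xi)|^2.$$
On $Z$, the form $G_2$ is positive on the kernel of $G_1$. So $G_1+\delta G_2$ is a smooth Hermitian metric on $V^*$ for every $\delta>0$. We claim that
\begin{equation}\label{eq:absorb}
\cL G_2\geq-C\,\cL G_1\qquad\text{on }V^*.
\end{equation}
Since $\mpp^2$ is compact, it suffices to prove this locally on the base.

Near a point of $Z\cap U_i$, let $y$ be a local equation of $Z$, and use local frames. Then $G_1=e^\phi|T\xi|^2$. Here $\phi$ is strictly p.s.h., and $T$ is a holomorphic matrix with $|T\xi|\geq c|y||\xi|$. We have
$$\cL G_1(v,\eta)=e^\phi\big(|\Xi|^2+\cL\phi(v)|T\xi|^2\big),\qquad\Xi=T\eta+(\partial_vT)\xi+(\partial_v\phi)T\xi.$$
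The second term controls $(|y||v||\xi|)^2$. Moreover, $|y||\eta|\leq C|T\eta|\leq C(|\Xi|+|v||\xi|)$. Therefore
\begin{equation}\label{eq:G1}
\big(|y||v||\xi|+|y|^2|\eta|\big)^2\leq C\,\cL G_1(v,\eta).
\end{equation}

On the other hand, $G_2=|\sigma_i(\xi)|^2+G_3$, where the first term is p.s.h. and
$$G_3=\sum_j\chi_j\big(|\sigma_j(\xi)|^2-|\sigma_i(\xi)|^2\big).$$
The coefficients of the Hermitian form $G_3$ are smooth and vanish to order four along $Z$. So
$$|\cL G_3(v,\eta)|\leq C\big(|y|^2|v|^2|\xi|^2+|y|^3|v||\xi||\eta|+|y|^4|\eta|^2\big),$$
and \eqref{eq:absorb} follows from \eqref{eq:G1}. Near a point outside $Z$, the same argument works with $y=1$ and $G_3=G_2$.

By \eqref{eq:absorb}, $G_1+\delta G_2$ is p.s.h. for small $\delta$. Its dual metric on $V$ is Griffiths semipositive.
\end{proof}

\section{Counterexamples of rank two}
In this section we prove Theorems \ref{thm:smooth} and \ref{thm:ranktwo}. Let $V$, $o$ and $\xi_o$ be as in Proposition \ref{prop:V}. Choose coordinates with $o=[1:0:0]$, and identify $\{x_0\neq0\}$ with $\mc^2$. By Seshadri's theorem \cite{Ses}, every algebraic vector bundle on $\mc^2$ is trivial; this applies to $V|_{\mc^2}$. Let $a\in V_o$ be the unit vector with $\xi_o(a)=1$, and write $f(\xi_o^m)$ for $f(\xi_o,\dots,\xi_o)$.

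\subsection{Smooth metrics on the bidisc}
We first make Proposition \ref{prop:V} quantitative.

\begin{lem}\label{lem:growth}
For $m\geq1$ and $p>0$ there is $c>0$ with the following property. If $R\geq1$ and $f$ is a holomorphic section of $V^{\otimes m}$ on $\{|w|<R\}\subset\mc^2$, then
$$\int_{|w|<R}|f|^p\geq cR^{4+p}\,|f(o)(\xi_o^m)|^p.$$
\end{lem}
\begin{proof}
The functional $s\mapsto s(o)(\xi_o^m)$ is a $(2,2)$-current $\mu$ on $\mpp^2$ with values in $(V^*)^{\otimes m}$. It annihilates the holomorphic sections of $V^{\otimes m}$, so its harmonic projection is zero. Hence $\mu=\bar\partial T$, where $T=\bar\partial^*\mathcal G\mu$ and $\mathcal G$ is the Green operator. By elliptic regularity, $T$ is smooth on $\mpp^2\setminus\{o\}$.

Let $\chi_R(w)=\chi(w/R)$, where $\chi$ is smooth, $\chi=1$ on $\{|w|\leq1/4\}$, and $\chi=0$ on $\{|w|\geq1/2\}$. Put $\Sigma=\{R/4\leq|w|\leq R/2\}$. With respect to the Fubini--Study metric, $T$ is bounded on $\Sigma$ uniformly in $R$, we have $|\bar\partial\chi_R|\leq CR$, and $\Sigma$ has volume at most $CR^{-2}$. Thus
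$$|f(o)(\xi_o^m)|=|\mu(\chi_Rf)|=\Big|\int_{\mpp^2}T\wedge\bar\partial\chi_R\,f\Big|\leq\frac CR\sup_\Sigma|f|.$$

The curvature of $V$ is bounded on $\mpp^2$, so $\log|f|_{\rm H}+k\log(1+|w|^2)$ is p.s.h. for some $k$ independent of $f$. The mean value inequality on balls of radius $R/8$ now gives $\sup_\Sigma|f|^p\leq CR^{-4}\int_{|w|<R}|f|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
On the unit disc put
$$\tau(\zeta)=\frac{1+\zeta}{1-\zeta},\qquad g(\zeta)=e^{\tau(\zeta)}\sin\tau(\zeta).$$
Define $\Phi:\Delta^2\ra\mc^2$ by $\Phi(\zeta_1,\zeta_2)=(g(\zeta_1),g(\zeta_2))$. Let $E=\Phi^*V$, which is trivial. Let $h$ be the pulled-back metric multiplied by $e^{-|\zeta_1|^2-|\zeta_2|^2}$. It is smooth and Griffiths positive.

Choose a neighborhood $U\subset\Delta_1$ of $0$ that $s\mapsto e^s\sin s$ maps biholomorphically onto a disc $\Delta_\ep$. For large $j$ put
$$c_j=\tau^{-1}(2\pi j),\qquad U_j=\tau^{-1}(2\pi j+U),\qquad R_j=\ep e^{2\pi j}.$$
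Then $g$ maps $U_j$ biholomorphically onto $\Delta_{R_j}$, and $g(c_j)=0$. Since $\tau'=(\tau+1)^2/2$, we have $|g'|\leq Cj^2R_j$ on $U_j$, and $U_j\subset c_j+\Delta_{j^{-2}}$. Also $1-c_j=2/(2\pi j+1)$. So the bidisc $P_j=(c_j+\Delta_{j^{-2}})^2$ is relatively compact in $\Delta^2$ for large $j$.

Let $a_j\in E_{(c_j,c_j)}=V_o$ be the positive multiple of $a$ that has norm $1$ for $h$. Let $f\in H^0(P_j,E^{\otimes m})$ satisfy $f(c_j,c_j)=a_j^{\otimes m}$. We change variables by $\Phi$ on $U_j^2$ and apply Lemma \ref{lem:growth}. This gives
$$\int_{P_j}|f|^p\geq c\,(j^2R_j)^{-4}R_j^{4+p}=c\,j^{-8}R_j^p,$$
with $c$ independent of $j$ and $f$. The right-hand side tends to infinity, so $\cC_m(\Delta^2,p)=\infty$. For $m=1$ and large $j$, it also contradicts the optimal $L^p$-extension condition on the cylinder $P_j$.
\end{proof}

\subsection{Singular metrics in dimension three}
\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
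(1) An algebraic frame of $V^*|_{\mc^2}$ gives, for some $k\geq1$, a morphism
$$\iota:\cO(-k)^{\oplus2}\ra V^*$$
that is an isomorphism over $\{x_0\neq0\}$. Choose an integer $d\geq2/p$. For $z\in\mc^3\setminus\{0\}$ put $x(z)=(z_0^d,z_1^d,z_2^d)$ and $\Psi(z)=[x(z)]$. Since $x(z)$ spans $\cO(-1)_{\Psi(z)}$, we can define
$$J(z):\mc^2\ra V^*_{\Psi(z)},\qquad J(z)\xi=\iota\big(x(z)^{\otimes k}\otimes\xi\big).$$
The function $G(z,\xi)=|J(z)\xi|^2$ is p.s.h. and is homogeneous of positive degree in $z$. It extends by zero to a continuous p.s.h. function on $\mc^3\times\mc^2$. Let $h$ be the dual metric. It is smooth and definite off $\{z_0=0\}$.

Let $f$ be a holomorphic $L^p$ section of $E^{\otimes m}$ on a ball $B$ of radius $\rho$ about $0$. Through $J$ it corresponds to a meromorphic section $\tilde f$ of $\Psi^*V^{\otimes m}$ on $B\setminus\{0\}$, with $|\tilde f|=|f|$ off $\{z_0=0\}$. Integrability forces the order of the pole along $\{z_0=0\}$ to be less than $2/p\leq d$. So $F=z_0^{d-1}\tilde f$ is holomorphic on $B\setminus\{0\}$.

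The map $\Psi$ is constant on lines through $0$. Hence there is a Laurent expansion $F=\sum_{j\in\mathbb Z}F_j$ with $F_j(\lambda z)=\lambda^jF_j(z)$, and each $F_j$ extends to $\mc^3\setminus\{0\}$. The map $\Psi$ is also invariant under multiplication of the coordinates by $d$-th roots of unity. Decomposing $F_j$ into characters of this group, we get
$$F_j(z)=\sum_\alpha z^\alpha s_\alpha(x(z)),\qquad s_\alpha\in H^0\big(\mpp^2,V^{\otimes m}\otimes\cO(l_\alpha)\big),$$
where $\alpha\in\{0,\dots,d-1\}^3$ and $|\alpha|+dl_\alpha=j$.

If $j\leq d-1$, then all $l_\alpha\leq0$. Proposition \ref{prop:V}, applied to $x_0^{-l_\alpha}s_\alpha$, then shows that $F_j(1,0,0)(\xi_o^m)=0$. It follows that
$$u(\lambda)=\tilde f(\lambda,0,0)(\xi_o^m)$$
extends holomorphically to $\Delta_\rho$, with $u(0)=0$.

The metric is smooth near the circle $\{(\lambda,0,0):|\lambda|=\rho/2\}$. So $|u|\leq C\|f\|_{L^p}$ on this circle, with $C$ independent of $f$. By the Schwarz lemma, $|u(\lambda)|\leq C|\lambda|\,\|f\|_{L^p}$ for $|\lambda|\leq\rho/2$.

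Now $a\circ J(\lambda,0,0)$ is a unit vector of $E_{(\lambda,0,0)}$. If $f$ extends its $m$-th power, then $u(\lambda)=1$, and so $\|f\|_{L^p}\geq c/|\lambda|$. Letting $\lambda\ra0$, we get $\cC_m(D,p)=\infty$ for every bounded $D\supset B$.

(2) Take instead a surjective morphism $\iota:\cO(-k)^{\oplus r}\ra V^*$ with $k\geq1$ and $r\geq3$, and put $d=1$. Define $G$ and $h$ as above. If $\int_B|f|^p<\infty$ for some $p>0$, then $|f|$ is finite almost everywhere. So $f$ vanishes whenever one of its arguments lies in $\ker J$. This holds almost everywhere, and hence everywhere on $B\setminus\{0\}$.

Thus $f$ descends to a \emph{holomorphic} section $\tilde f$ of $\Psi^*V^{\otimes m}$ on $B\setminus\{0\}$, with $|\tilde f|=|f|$. The rest of the argument applies to $F=\tilde f$, with no condition on $p$.
\end{proof}

\begin{rem}
The examples of this paper give examples in all larger dimensions and ranks: pull back by a projection and add a flat trivial summand. Restricting a multilinear form to the original summand does not increase its norm. Also, $|f|^p$ is p.s.h. in the new variables, so the integral over a slice is controlled by the full integral. For the cylinders in the proof of Theorem \ref{thm:smooth}, this costs only a power of $j$.
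\end{rem}

\end{document}
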